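\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{Question}{Question}
\allowdisplaybreaks

\begin{document}

\title{Ramanujan graphs and Friedman's theorem\\ for the graph $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $p>2$, we find the best possible lower bound for the second variational eigenvalue of the $p$-Laplacian of a graph in terms of its two-sided linear spectral gap. The bound shows that every non-bipartite Ramanujan graph has a $p$-spectral gap larger than that of the infinite regular tree, for all $p>2$ at once. It also yields a nonlinear version of Friedman's theorem: for every $d\ge3$ and $p>2$, the normalized $p$-spectral gap of a random $d$-regular graph on $n$ vertices is
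$\frac1d\big((d-1)^{1/p}-1\big)^p+\Theta(\log^{-2}n)$
with high probability, and no $d$-regular graph does asymptotically better. The exponent $2$ is a threshold, since for $1<p<2$ all large $d$-regular graphs fall short of the tree by a fixed amount. We also prove the sharp bound for signed graphs, and a comparison between all variational eigenvalues and their linear counterparts.
\end{abstract}

\section{Introduction}

How large the spectral gap of a regular graph can be is one of the basic questions of spectral graph theory. For the linear Laplacian the answer is given by the infinite $d$-regular tree, whose normalized spectrum begins at $1-2\sqrt{d-1}/d$. By the Alon--Boppana bound \cite{Alon86,Nilli}, large $d$-regular graphs cannot do asymptotically better. Ramanujan graphs \cite{LPS,MSS} attain this value, and Friedman's theorem \cite{Friedman} states that random regular graphs attain it asymptotically. Huang, McKenzie and Yau \cite{HMY} showed that the gap exceeds the value of the tree for about $83\%$ of all large $d$-regular graphs. In this paper we answer the same question for the graph $p$-Laplacian with $p>2$.

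The variational eigenvalues $\lambda_1^{(p)}\le\cdots\le\lambda_n^{(p)}$ of the graph $p$-Laplacian are nonlinear analogues of the Laplacian eigenvalues \cite{Amghibech,TH}. The second one is the optimal constant in the $\ell^p$ Poincar\'e inequality. It is used in spectral clustering \cite{BH}, in the theory of embeddings into $L^p$ \cite{Matousek}, and in fixed point theorems for group actions on $L^p$ \cite{Bourdon}. Exact values are known for few graphs, so one looks for lower bounds in terms of the linear spectrum. Matou\v sek's extrapolation \cite{Matousek} is a bound of this kind. Extending a result of Zhang \cite{Zhang}, Ge, Liu and Zhang \cite{GLZ} proved a monotonicity theorem on signed graphs which, for the normalized operator and $p\ge2$, gives
\begin{equation}\label{eq:GLZ}
\lambda_k^{(p)}\ge\frac12\Big(\frac2p\Big)^p\big(2\lambda_k^{(2)}\big)^{p/2},\qquad k=1,\ldots,n.
\end{equation}
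They stressed how few lower bounds are available, and introduced the cut-off adjacency eigenvalues to control the eigenvalues of order $2^p$. For an unsigned graph, however, the second of these invariants vanishes unless the graph is complete. Dru\c tu and Mackay \cite{DM} showed that $\lambda_2^{(p)}\to1$ for Erd\H os--R\'enyi graphs of suitably growing degree, and de Laat and de la Salle \cite{dLdlS} obtained bounds of this type from a two-sided linear gap by interpolation. None of these results identifies the limit of $\lambda_2^{(p)}$ for Ramanujan graphs or for random graphs of a fixed degree.

The natural candidate is the bottom of the normalized $p$-spectrum of the $d$-regular tree,
\[
\tau_{p,d}:=\frac{\big((d-1)^{1/p}-1\big)^p}{d}.
\]
Our main result (Theorem \ref{thm:main}) is a comparison principle for arbitrary weighted graphs. Let $p>2$ and $0<b<1$. If all nontrivial eigenvalues of the random walk have modulus at most $2\sqrt b/(1+b)$, then
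\begin{equation}\label{eq:intro-main}
\lambda_2^{(p)}\ge\frac{(1-b^{1/p})^p}{1+b}+\frac{c}{\log^2(1/\mu_{\min})},
\end{equation}
where $\mu_{\min}$ is the least stationary probability of a vertex and $c=c(p,b)>0$. For all $p$ and $b$, the first term is best possible and the second has the best possible order. The same bound holds for the first eigenvalue of a signed graph whose whole random walk spectrum lies in this range.

For $b=1/(d-1)$, the hypothesis is the Ramanujan property and the first term is $\tau_{p,d}$. Thus a condition on the linear spectrum forces asymptotically optimal expansion in every $\ell^p$ with $p\ge2$. Combining \eqref{eq:intro-main} with an Alon--Boppana bound, we prove that a random $d$-regular graph satisfies
\begin{equation}\label{eq:intro-random}
\tau_{p,d}+\frac{c}{\log^2n}\le\lambda_2^{(p)}\le\tau_{p,d}+\frac{C}{\log^2n}
\end{equation}
with probability tending to one, for every $d\ge3$ and $p>2$ (Theorem \ref{thm:random}). For $1<p<2$, no large $d$-regular graph comes close to $\tau_{p,d}$ (Theorem \ref{thm:upper}). Hence the proportion of $d$-regular graphs with $\lambda_2^{(p)}\ge\tau_{p,d}$ tends to $0$ for $p<2$, to about $0.83$ for $p=2$, and to $1$ for $p>2$. We do not determine the limit of $\lambda_2^{(p)}$ for $p<2$.

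The proof of \eqref{eq:intro-main} has two regimes. For $b\ge1/256$ we use the Mazur map $f\mapsto\sign(f)|f|^{p/2}$, as in \cite{Matousek,Zhang,GLZ}, with an optimal inequality on each edge. This works for all variational eigenvalues of all signed graphs (Theorem \ref{thm:allk}). For small $b$ this method must fail, because the conclusion is false without the bound on the negative eigenvalues (Example \ref{ex:bipartite}). We then decompose a function into layers of mean zero, and apply the two ends of the spectrum alternately to oscillating superpositions of the layers.

Section \ref{sec:pre} fixes the notation. Section \ref{sec:allk} contains the comparison of all variational eigenvalues, and Section \ref{sec:main} the proof of \eqref{eq:intro-main}. Regular graphs are treated in Section \ref{sec:regular}. Section \ref{sec:examples} gives examples on sharpness, and Section \ref{sec:outlook} lists some open questions.

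\section{Preliminaries}\label{sec:pre}

A \emph{graph} $G$ consists of a set $V$ of $n\ge2$ vertices and weights $w_{ij}=w_{ji}\ge0$. Loops are allowed. We put $\mu_i:=\sum_jw_{ij}$ and assume that $\mu_i>0$ and $\sum_i\mu_i=1$. Means, norms $\|\cdot\|_p$ and the inner product $\langle\cdot,\cdot\rangle$ are taken with respect to $\mu$, and $\mu_{\min}:=\min_i\mu_i$. A $d$-regular graph is always simple, with weight $1/(nd)$ on each edge. For a symmetric function $\Phi$ of a pair $e=(i,j)$ we write
\[
\int_E\Phi:=\frac12\sum_{i,j}w_{ij}\Phi(i,j).
\]
In particular, $\int_E1=\frac12$, and $\int_E(f(i)+f(j))$ is the mean of $f$.

A \emph{signed graph} $\Gamma=(G,\sigma)$ carries in addition signs $\sigma_{ij}=\sigma_{ji}\in\{\pm1\}$. An unsigned graph has $\sigma\equiv1$. For $p>1$, define
\[
\cE_p(f):=\int_E|f(i)-\sigma_{ij}f(j)|^p,\qquad Pf(i):=\frac1{\mu_i}\sum_jw_{ij}\sigma_{ij}f(j),
\]
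so that $\cE_2(f)=\|f\|_2^2-\langle Pf,f\rangle$. For an unsigned graph, the \emph{nontrivial} eigenvalues of $P$ are those of its restriction to the functions of mean zero. We write $x^{\langle a\rangle}:=\sign(x)|x|^a$ and $x_\pm:=\max\{\pm x,0\}$.

The eigenvalues of the normalized $p$-Laplacian are the critical values of $\cE_p$ on $\cS_p:=\{f:\|f\|_p=1\}$. The \emph{variational eigenvalues} are
\[
\lambda_k^{(p)}:=\inf_B\max_{f\in B}\cE_p(f),\qquad k=1,\ldots,n,
\]
where $B$ runs over the closed symmetric subsets of $\cS_p$ of Krasnoselskii genus at least $k$. The genus of $B$ is the least $k$ for which there is an odd continuous map $B\to\R^k\setminus\{0\}$. The unit sphere of a $k$-dimensional subspace has genus $k$. We recall a standard formula, see \cite{Amghibech,BH}.

\begin{pro}\label{pro:second}
For an unsigned graph, $\lambda_2^{(p)}$ is the infimum of $\cE_p(f)/\min_{a\in\R}\|f-a\|_p^p$ over all nonconstant $f$.
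\end{pro}
\begin{proof}
The unit sphere of the span of $1$ and $f$ gives one inequality. Conversely, the odd function $f\mapsto\sum_i\mu_if(i)^{\langle p-1\rangle}$ vanishes somewhere on each set of genus at least two. At such a point, $\min_a\|f-a\|_p=\|f\|_p$.
\end{proof}

For $0<b<1$, we set
\[
\rho(b):=\frac{2\sqrt b}{1+b},\qquad\tau_p(b):=\frac{(1-b^{1/p})^p}{1+b}.
\]
The function $\rho$ maps $(0,1)$ onto itself with positive derivative, and $\tau_2(b)=1-\rho(b)$. For $b=1/(d-1)$, we have $\rho(b)=2\sqrt{d-1}/d$ and $\tau_p(b)=\tau_{p,d}$.

In Sections \ref{sec:allk} and \ref{sec:main} we fix $p>2$ and $b$, and abbreviate
\[
\rho:=\rho(b),\quad\tau:=\tau_p(b),\quad t:=b^{1/p},\quad T:=t^{p-1},\quad\ell:=\log(1/t),\quad\eps:=\frac p2-1 .
\]
The letters $c$ and $C$ denote positive constants that depend only on $p$ and $b$ and may change from line to line. On the tree, nearly optimal functions change by the factor $t$ along each edge. We measure the deviation from this behaviour by
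\[
\cT(f):=\int_E|x_e|^{p-2}(y_e-tx_e)^2,
\]
where $x_e,y_e$ are the values of $f$ at the two ends of $e$, ordered so that $|y_e|\le|x_e|$.

\section{Comparison of variational eigenvalues}\label{sec:allk}

In this section, we compare $\lambda_k^{(p)}$ with $\lambda_k^{(2)}$ for every $k$. Put
\[
\alpha:=\frac{(1-t)^{p-1}(t^{-\eps}+t^{p/2})}{1-b},\qquad\beta:=\frac{(1-t)^{p-1}(1+t)}{1-b}.
\]
Direct computation gives $\beta(1+b)-2\alpha\sqrt b=(1-t)^p$, that is, $\beta-\alpha\rho=\tau$.

\begin{theorem}\label{thm:allk}
Let $\Gamma$ be a signed graph, $p>2$ and $1/256\le b<1$. For every $1\le k\le n$,
\[
\lambda_k^{(p)}-\tau_p(b)\ge\alpha\big(\lambda_k^{(2)}-\tau_2(b)\big).
\]
\end{theorem}

For instance, if $\lambda_k^{(2)}=1$, then \eqref{eq:GLZ} gives $\lambda_k^{(4)}\ge1/8$, while Theorem \ref{thm:allk} with $b=1/256$ gives $\lambda_k^{(4)}\ge9/17$. The theorem rests on the following inequality.

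\begin{lemma}\label{lem:edge}
Let $1/256\le b<1$. For all real $x,y$ with $|y|\le|x|$,
\[
|x-y|^p\ge\beta(|x|^p+|y|^p)-2\alpha\,x^{\langle p/2\rangle}y^{\langle p/2\rangle}+c|x|^{p-2}(y-tx)^2 .
\]
\end{lemma}
\begin{proof}
We may take $x=1$. By compactness, it suffices to show that
$D(y):=(1-y)^p-\beta(1+|y|^p)+2\alpha y^{\langle p/2\rangle}$
is positive on $[-1,1]\setminus\{t\}$, with $D(t)=0$ and $D''(t)>0$. For $0<y\le1$, let $H_\pm(y):=y^{-p/2}\big((1\mp y)^p-\beta(1+y^p)\big)$. Then $D(\pm y)=y^{p/2}(H_\pm(y)\pm2\alpha)$, and
\[
H_\pm'(y)=\frac p2\,y^{-p/2-1}\big(\beta(1-y^p)-(1\mp y)^{p-1}(1\pm y)\big).
\]
The function $(1-y)^{p-1}(1+y)/(1-y^p)$ equals $1$ at $0$ and $\beta$ at $t$. Its logarithmic derivative on $(0,1)$ is
\[
-\frac{p-2+py}{1-y^2}+\frac{py^{p-1}}{1-y^p}<0 .
\]
Hence $D(0)=1-\beta>0$, and $H_+$ has a unique minimum, at $t$, with $H_+''(t)>0$. Since $H_+(t)=-2\alpha$, this settles the interval $[0,1]$.

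Next, $(1-y^p)/(1-y)\le1+(p-1)y\le(1+y)^{p-1}$, so $H_-$ is decreasing and $H_-\ge2^p-2\beta$. It remains to check that $\alpha+\beta<2^{p-1}$. With $\theta:=1-2/p$ we have $t^{-\eps}=b^{-\theta/2}\le16^\theta$. Using $\cosh u\le e^{u^2/2}$ and $\log4<2$, we obtain
\[
\alpha+\beta=\frac{(1-t)^{p-1}}{1-t^{p/2}}(1+t^{-\eps})<1+16^\theta=2\cdot4^\theta\cosh(\theta\log4)\le2\cdot4^{\theta+\theta^2}\le2\cdot4^{\frac{\theta}{1-\theta}}=2^{p-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:allk}]
Let $f\in\cS_p$ and $g:=f^{\langle p/2\rangle}\in\cS_2$. Applying Lemma \ref{lem:edge} to the numbers $f(i)$ and $\sigma_{ij}f(j)$ and integrating, we get
\[
\cE_p(f)\ge\beta-\alpha\langle Pg,g\rangle=\tau+\alpha\big(\cE_2(g)-\tau_2(b)\big).
\]
The map $f\mapsto g$ is an odd homeomorphism from $\cS_p$ to $\cS_2$, so it preserves the genus. The theorem follows.
\end{proof}

\section{The sharp lower bound}\label{sec:main}

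In this section, we remove the restriction on $b$ and prove our main result.

\begin{theorem}\label{thm:main}
Let $p>2$ and $0<b<1$. There is $c=c(p,b)>0$ with the following properties.
\begin{itemize}
\item[(i)] If $G$ is an unsigned graph and all nontrivial eigenvalues of $P$ lie in $[-\rho(b),\rho(b)]$, then
\[
\lambda_2^{(p)}(G)\ge\tau_p(b)+\frac{c}{\log^2(1/\mu_{\min})}.
\]
\item[(ii)] If $\Gamma$ is a signed graph and all eigenvalues of $P$ lie in $[-\rho(b),\rho(b)]$, then the same lower bound holds for $\lambda_1^{(p)}(\Gamma)$.
\end{itemize}
\end{theorem}

Until the end of the proof of (i), the graph $G$ is unsigned and satisfies
\begin{equation}\label{eq:H}
|\langle P\varphi,\varphi\rangle|\le\rho\|\varphi\|_2^2\qquad\text{for all $\varphi:V\to\mathbb C$ of mean zero.}
\end{equation}
The main step is a sharp Poincar\'e inequality with a remainder.

\begin{pro}\label{pro:key}
For every $f:V\to\R$ there is $a\in\R$ such that
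\[
\cE_p(f)\ge\tau\|f-a\|_p^p+c\,\cT(f-a).
\]
\end{pro}

For $b\ge1/256$, this will follow from Lemma \ref{lem:edge}. The next five lemmas prepare the other case. In them, $f$ is a fixed function of mean zero.

We begin by truncating $f$ without changing its mean. The centre $\gamma(s)$ below is Huber's location estimate \cite{Huber}, and the decomposition into truncations is the one familiar from real interpolation.

\begin{lemma}\label{lem:layers}
There is a continuous piecewise affine function $\gamma:[0,\infty)\to\R$, with finitely many pieces, $|\gamma'|\le1$, and $\gamma(s)=0$ for large $s$, such that
\[
f_s:=\max\{-s,\min\{f-\gamma(s),s\}\}
\]
has mean zero for every $s\ge0$.
\end{lemma}
\begin{proof}
Write $V_\pm(s):=\{i:\pm(f(i)-\gamma(s))>s\}$ and $\pi_\pm(s):=\mu(V_\pm(s))$. Let $\gamma(0)$ be a median of $f$ which is a value of $f$, and let $\gamma$ evolve with right derivative
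\[
\gamma'=\frac{\pi_+-\pi_-}{1-\pi_+-\pi_-}.
\]
Initially $\pi_\pm\le\frac12$ and $\pi_++\pi_-<1$. These conditions imply $|\gamma'|\le1$. So the intervals $[\gamma(s)-s,\gamma(s)+s]$ increase, the sets $V_\pm(s)$ decrease, and the conditions persist. Thus $\gamma$ is well defined, and is affine between the finitely many times at which $V_+$ or $V_-$ changes. We have $f_0=0$, and the derivative of the mean of $f_s$ is $\pi_+-\pi_--\gamma'(1-\pi_+-\pi_-)=0$. If $s>\max f-\min f$, then $f_s$ cannot take the value $\pm s$, as it would then have constant sign. Hence $f_s=f-\gamma(s)$ and $\gamma(s)=0$.
\end{proof}

We ignore the finitely many exceptional values of $s$ and define the \emph{layers} $u_s:=\partial_sf_s$. They have mean zero, satisfy $|u_s|\le1$ and $f=\int_0^\infty u_s\,ds$, and are given by
\[
u_s+\gamma'(s)=(1+\gamma'(s))\mathbf 1_{V_+(s)}-(1-\gamma'(s))\mathbf 1_{V_-(s)}.
\]
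Put $m(s):=\|u_s+\gamma'(s)\|_1$. If $r\le s$, then $u_r=\pm1$ on $V_\pm(s)$. Therefore
\begin{equation}\label{eq:gram}
\langle u_r,u_s\rangle=\langle u_r,u_s+\gamma'(s)\rangle=m(s)\quad(r\le s),\qquad|\gamma'(s)|\le m(s)=\|u_s\|_2^2\le1 .
\end{equation}
For $e=(i,j)$, let $g_e(s):=|u_s(i)-u_s(j)|$. Each $u_s$ is a nondecreasing function of $f$. Hence $\int_0^sg_e=|f_s(i)-f_s(j)|$ and, for $r\le s$,
\begin{equation}\label{eq:Q}
Q(s,r):=\int_Eg_e(s)g_e(r)=m(s)-K(s,r)\ge0,\qquad\text{where }K(s,r):=\langle Pu_s,u_r\rangle .
\end{equation}
We will work with the quantities
\[
\cM:=\int_0^\infty m(s)s^{p-1}ds,\qquad\cN:=\int_0^\infty m(s)^2s^{p-1}ds,\qquad\cD:=\int_E\int_0^\infty g_e(s)s^{p-1}ds .
\]
Since $|f_r|\le r$, equation \eqref{eq:gram} gives
$\|(|f|-r)_+\|_2^2\le\|f-f_r\|_2^2=2\int_r^\infty m(s)(s-r)\,ds$.
Integrating against $r^{p-3}dr$, we find
\begin{equation}\label{eq:norm}
\|f\|_p^p\le p\cM .
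\end{equation}
Below, $\iint$ denotes the integral over $\{0<r<s\}$ with respect to $dr\,ds$.

The next lemma replaces the $p$-energy by a quadratic expression in the layers. For $z\ge0$ and $a>0$, let $B(z,a):=z^{p-1}-(p-1)a^{p-2}z+(p-2)a^{p-1}$, which is nonnegative by convexity. Set
\[
z_e(s):=\int_0^sg_e+t\int_s^\infty g_e,\qquad Y_e:=\int_0^\infty B\big(z_e(s),(1-t)s\big)g_e(s)\,ds\ge0 .
\]

\begin{lemma}\label{lem:young}
We have
\[
\frac{(1-b)\,\cE_p(f)}{p(p-1)(1-t)^{p-1}}=\iint(s^{p-2}+tr^{p-2})Q-\frac{(p-2)(1-t)}{p-1}\cD+\frac{\int_EY_e}{(p-1)(1-t)^{p-2}} .
\]
\end{lemma}
\begin{proof}
The function $z_e$ increases from $t|f(i)-f(j)|$ to $|f(i)-f(j)|$, with $z_e'=(1-t)g_e$. Thus
\[
\int_0^\infty z_e^{p-1}g_e\,ds=\frac{1-b}{p(1-t)}|f(i)-f(j)|^p,\qquad\int_0^\infty s^{p-2}z_eg_e\,ds=\iint(s^{p-2}+tr^{p-2})g_e(s)g_e(r).
\]
Insert these identities into the definition of $Y_e$ and integrate over $E$.
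\end{proof}

The obvious estimate $\cD\le\cM$ is not sharp on the tree. We now improve it, at the cost of a small multiple of $\cN$. For $r>0$, put
\[
L:=\frac rt-r,\qquad v:=f_{r/t}-f_r,\qquad\delta:=\gamma(r/t)-\gamma(r),\qquad h:=v+\delta=\int_r^{r/t}(u_s+\gamma'(s))\,ds .
\]
Then $|v|\le L$ and $|\delta|\le L$, so $h_\pm\le L\pm\delta$. With $\max_e$ and $\min_e$ taken over the two ends of $e$, define
\[
Z_e(r):=\sum_\pm\big(L\pm\delta-\max_eh_\pm\big)\min_eh_\pm\ge0,\qquad Z_e:=\int_0^\infty Z_e(r)r^{p-3}dr .
\]

\begin{lemma}\label{lem:D}
There is a number $\cR\ge0$ such that $\int_EZ_e\le\cR+C\cN$ and
\[
\frac{(p-2)(1-t)}{p-1}(\cM-\cD)\ge\frac{2t}{1-T}\iint\big(r^{p-2}-(ts)^{p-2}\big)_+K+\frac{(p-2)t}{1-T}\Big(\cR-\frac{b\log^2b}{p^2}\cN\Big).
\]
\end{lemma}
\begin{proof}
Fix $r$, and let $I_\pm:=2\int_E\min_eh_\pm$ and $I:=I_++I_-$. Then
\begin{equation}\label{eq:I}
I=\|h\|_1-\int_E|h(i)-h(j)|\le\int_r^{r/t}\Big(m(s)-\int_Eg_e(s)\Big)ds .
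\end{equation}
Since $v$ has mean zero, $\langle Pv,v\rangle=2\int_Eh(i)h(j)-\delta^2$. Using $h(i)h(j)\le\sum_\pm h_\pm(i)h_\pm(j)$, we get
\begin{equation}\label{eq:Pv}
\langle Pv,v\rangle+2\int_EZ_e(r)\le LI+\delta(I_+-I_-)-\delta^2\le LI+\frac{I^2}4 .
\end{equation}
We claim that
\begin{equation}\label{eq:R}
R(r):=LI-\langle Pv,v\rangle+\frac{\rho^2\|v\|_2^4}{4L^2}
\end{equation}
is nonnegative. This is clear if $LI\ge\langle Pv,v\rangle$. Otherwise $I\le\rho\|v\|_2^2/L$ by \eqref{eq:H}, and the claim follows from \eqref{eq:Pv}. Let $\cR:=\int_0^\infty R(r)r^{p-3}dr$. By \eqref{eq:Pv}, \eqref{eq:I} and the Cauchy--Schwarz inequality,
\[
2\int_EZ_e(r)\le R(r)+\frac L4\int_r^{r/t}m(s)^2ds .
\]
Integration against $r^{p-3}dr$ gives the first assertion.

For the second, we integrate the three terms on the right of \eqref{eq:R} against $r^{p-3}dr$. By \eqref{eq:I} and Fubini's theorem,
\begin{align*}
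\int_0^\infty LI\,r^{p-3}dr&\le\frac{(1-t)(1-T)}{t(p-1)}(\cM-\cD),\\
\int_0^\infty\langle Pv,v\rangle r^{p-3}dr&=\frac2{p-2}\iint\big(r^{p-2}-(ts)^{p-2}\big)_+K .
\end{align*}
By \eqref{eq:gram}, $\|v\|_2^2=2\int_r^{r/t}m(s)(s-r)ds$, so $\|v\|_2^4\le2L^2\int_r^{r/t}m(s)^2(s-r)ds$. As $\rho^2\le4b$,
\[
\int_0^\infty\frac{\rho^2\|v\|_2^4}{4L^2}r^{p-3}dr\le2b\,\cN\int_t^1(1-u)u^{p-3}du\le2b\,\cN\int_t^1\log\frac1u\,\frac{du}u=\frac{b\log^2b}{p^2}\cN .
\]
Combining these relations and multiplying by $(p-2)t/(1-T)$ finishes the proof.
\end{proof}

After Lemmas \ref{lem:young} and \ref{lem:D}, we need an upper bound for $\iint\Omega K$, where
\[
\Omega(s,r):=s^{p-2}+tr^{p-2}-\frac{2t}{1-T}\big(r^{p-2}-(ts)^{p-2}\big)_+ .
\]
We obtain it by making the kernel periodic in $\log(s/r)$. A similar periodization underlies the classical proofs of Bernstein's inequality \cite{Boas}, and the signs of the Fourier coefficients come from P\'olya's convexity criterion.

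\begin{lemma}\label{lem:fourier}
If $b\le1/256$, then
\[
\iint\Omega K\le\Big(t+\frac1{p-1}-\frac{(1-t)(1-b)}{(p-1)(1+b)}\Big)\cM-\frac{(p-2)t}{1-T}\cdot\frac{37}{160\,p^2}\,\cN .
\]
\end{lemma}
\begin{proof}
Let $A:=(1+T)/(1-T)$, and let $W$ be the even $2\ell$-periodic function with
\[
W(\xi)=A(e^{\eps\xi}-te^{-\eps\xi}),\qquad0\le\xi\le\ell .
\]
On $[0,\ell]$ it is positive, increasing and convex. Writing $\xi=\log(s/r)$, define
\[
\Omega_1(s,r):=(sr)^\eps W(\xi),\qquad\Omega_2(s,r):=(sr)^\eps W(\xi+\ell).
\]
For $\xi\le\ell$ we have $\Omega=A(s^{p-2}-tr^{p-2})=\Omega_1$. For $\xi\ge\ell$ we have $(sr)^{-\eps}\Omega=e^{\eps\xi}+te^{-\eps\xi}$, which increases from the value $W(\ell)=\max W$. Hence $\Omega\ge\Omega_1$ everywhere.

\emph{Step 1: the periodic part.} The function $U(\xi):=W(\xi+\ell)$ is even, and is positive, decreasing and convex on $[0,\ell]$. It has an absolutely convergent expansion $U(\xi)=\sum_{k\ge0}a_k\cos\omega_k\xi$ with $\omega_k=\pi k/\ell$. Clearly $a_0>0$. For $k\ge1$, two integrations by parts give
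\[
\frac{\ell\omega_k^2}2a_k=-U'(\ell-)\big(1-(-1)^k\big)+\int_0^\ell U''(\xi)(1-\cos\omega_k\xi)\,d\xi\ge0 .
\]
Moreover, $W(\xi)=\sum_k(-1)^ka_k\cos\omega_k\xi$. The functions $\varphi_k:=\int_0^\infty s^{\eps+\mathrm i\omega_k}u_s\,ds$ have mean zero. By \eqref{eq:H} and \eqref{eq:gram},
\[
2\iint\Omega_1K=\sum_k(-1)^ka_k\langle P\varphi_k,\varphi_k\rangle\le\rho\sum_ka_k\|\varphi_k\|_2^2=2\rho\iint\Omega_2\,m(s).
\]
All three kernels are homogeneous of degree $p-2$, and $K=m(s)-Q$. It follows that
\begin{equation}\label{eq:split}
\iint\Omega K\le\cM\int_0^1(\Omega-\Omega_1+\rho\Omega_2)(1,u)\,du-\iint(\Omega-\Omega_1)Q .
\end{equation}

\emph{Step 2: the coefficient of $\cM$.} From the definition,
\[
\int_0^1\Omega(1,u)\,du=1-\frac t{p-1}+\frac{2T(1-t)}{1-T}.
\]
For the other two kernels we substitute $u=e^{-\xi}$ and sum over the periods. Since $e^{-p\ell}=b=tT$,
\begin{align*}
\int_0^1(\Omega_1-\rho\Omega_2)(1,u)\,du
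&=\int_0^\ell W(\xi)\,\frac{e^{-p\xi/2}+be^{p\xi/2}-\rho\sqrt b\,(e^{-p\xi/2}+e^{p\xi/2})}{1-b}\,d\xi\\
&=\frac A{1+b}\int_t^1(1-tu^{p-2})(1-bu^{-p})\,du\\
&=A(1-t)-\frac{2(t+b)}{(p-1)(1+b)} .
\end{align*}
So the coefficient of $\cM$ in \eqref{eq:split} is
\[
t-\frac t{p-1}+\frac{2(t+b)}{(p-1)(1+b)}=t+\frac1{p-1}-\frac{(1-t)(1-b)}{(p-1)(1+b)} .
\]

\emph{Step 3: the remainder.} By \eqref{eq:H}, $K(s,r)\le\rho\sqrt{m(s)m(r)}$. As $Q\ge0$ and $m\le1$,
\[
Q(s,r)\ge m(s)Q(s,r)\ge m(s)^2-\rho\,m(s)^{3/2}m(r)^{1/2}.
\]
For $0<u<1$ we have $\int_0^\infty m(us)^2s^{p-1}ds=u^{-p}\cN$, so H\"older's inequality gives
\[
\int_0^\infty Q(s,us)s^{p-1}ds\ge(1-\rho u^{-p/4})_+\,\cN .
\]
For $u=\kappa t$ with $t\le\kappa\le1$, we have $\Omega(1,u)=1+T\kappa^{p-2}$ and $\Omega_1(1,u)=A(\kappa^{p-2}-T)$. Thus
\[
(\Omega-\Omega_1)(1,\kappa t)=\frac{1+T^2}{1-T}(1-\kappa^{p-2})\ge\frac{p-2}{1-T}\cdot\frac{1-\kappa^p}p .
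\]
Substitute $x=\kappa^{p/4}$. Then $d\kappa\ge\frac4px\,dx$ and $\rho u^{-p/4}\le2b^{1/4}/x\le1/(2x)$. The range $\frac12\le x\le1$ is contained in $t\le\kappa\le1$. Therefore
\[
\iint(\Omega-\Omega_1)Q\ge\frac{(p-2)t}{1-T}\cdot\frac{\cN}{p^2}\int_{1/2}^1(1-x^4)(4x-2)\,dx=\frac{(p-2)t}{1-T}\cdot\frac{37}{160\,p^2}\,\cN .\qedhere
\]
\end{proof}

The last of the five lemmas shows that the nonnegative terms collected so far control $\cT(f)$.

\begin{lemma}\label{lem:stability}
For every $e$, we have $|x_e|^{p-2}(y_e-tx_e)^2\le C(Y_e+Z_e+\cN)$.
\end{lemma}
\begin{proof}
Write $x=x_e=f(i)$ and $y=y_e=f(j)$. By symmetry we may assume $x>0$. Let $\eta:=\sup_{s\ge tx}|\gamma(s)|$. By \eqref{eq:gram} and the Cauchy--Schwarz inequality,
\[
\gamma(s)^2\le\Big(\int_s^\infty m\Big)^2\le\frac{s^{2-p}}{p-2}\,\cN,
\]
so $x^{p-2}\eta^2\le C\cN$. Put $\theta:=(1-t)/24$. Since $|y-tx|\le2x$, we are done if $\eta>\theta x$. Assume $\eta\le\theta x$, and let $s_k:=(t+4k\theta)x$, so that $s_0=tx$ and $s_6=x$.

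\emph{Case 1: $y\le s_3$.} Let $s\in[s_4,s_5]$. Then $f_s(i)=s$ and $f_s(j)=\max\{y-\gamma(s),-s\}$, and
\[
z_e(s)-(1-t)s=t(x-y)-(1-t)f_s(j).
\]
The right side equals $tx-y+(1-t)\gamma(s)$ if $f_s(j)=y-\gamma(s)$, and is at least $t(x-s_3)$ otherwise. In both cases,
\[
(y-tx)^2\le C\big((z_e(s)-(1-t)s)^2+\eta^2\big).
\]
By homogeneity and compactness, $B(z,a)\ge cx^{p-3}(z-a)^2$ for $0\le z\le2x$ and $t(1-t)x\le a\le x$. Also $g_e\ge1+\gamma'$ on $[s_4,s_5]$, so $\int_{s_4}^{s_5}g_e\ge4\theta x-2\eta\ge2\theta x$. Hence $x^{p-2}(y-tx)^2\le C(Y_e+x^{p-2}\eta^2)$, as required.

\emph{Case 2: $y>s_3$.} Let $r\in[s_1,s_2]$. Then $r/t\ge x+4\theta x$, so neither end of $e$ is truncated at level $r/t$, while both lie in $V_+(r)$. Thus
\[
h(i)\ge h(j)=y-r-\gamma(r)\ge3\theta x,\qquad L+\delta-h(i)=\frac rt+\gamma(r/t)-x\ge3\theta x .
\]
So $Z_e(r)\ge9\theta^2x^2$ on $[s_1,s_2]$, and $Z_e\ge cx^p$.
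\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:key}]
Let first $b\ge1/256$. Choose $a$ so that $g:=(f-a)^{\langle p/2\rangle}$ has mean zero. By Lemma \ref{lem:edge} and \eqref{eq:H},
\[
\cE_p(f)\ge\beta\|g\|_2^2-\alpha\langle Pg,g\rangle+c\,\cT(f-a)\ge\tau\|f-a\|_p^p+c\,\cT(f-a).
\]

Let now $b<1/256$. We take for $a$ the mean of $f$, which we may assume to be zero. In Lemma \ref{lem:young} we substitute $Q=m(s)-K$, noting that $\iint(s^{p-2}+tr^{p-2})m(s)=(1+\frac t{p-1})\cM$. We then bound $\cD$ by Lemma \ref{lem:D}. This gives
\[
\frac{(1-b)\,\cE_p(f)}{p(p-1)(1-t)^{p-1}}\ge\Big(t+\frac1{p-1}\Big)\cM-\iint\Omega K+\frac{(p-2)t}{1-T}\Big(\cR-\frac{b\log^2b}{p^2}\cN\Big)+c\int_EY_e .
\]
Now apply Lemma \ref{lem:fourier}. Since $b\log^2b\le(\log256)^2/256<1/8<37/160$, the coefficient of $\cN$ becomes positive, and we obtain
\[
\cE_p(f)\ge\frac{(1-t)^p}{1+b}\,p\cM+c\Big(\cN+\cR+\int_EY_e\Big).
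\]
By \eqref{eq:norm}, the first term is at least $\tau\|f\|_p^p$. By Lemmas \ref{lem:D} and \ref{lem:stability}, the second is at least $c\,\cT(f)$.
\end{proof}

It remains to see that $\cT(f)$ cannot be too small on a finite graph. The reason is that a slightly smaller power of $f$ would otherwise produce an eigenvalue of $P$ below $-\rho$.

\begin{lemma}\label{lem:rigid}
For every $f:V\to\R$, we have $\cT(f)\ge c\|f\|_p^p/\log^2(1/\mu_{\min})$.
\end{lemma}
\begin{proof}
We may assume $\max|f|=1$, so that $\|f\|_p^p\ge\mu_{\min}$. For $0<\eta\le\frac12$, let
\[
\varphi:=\sign(f)\,|f|^{(1-\eta)p/2+\mathrm i\pi/\ell},
\]
with $\varphi=0$ where $f=0$. All eigenvalues of $P$ are at least $-\rho$. Hence, omitting the pairs with $x_e=0$,
\[
0\le\rho\|\varphi\|_2^2+\langle P\varphi,\varphi\rangle=\int_E|x_e|^{(1-\eta)p}\,q(y_e/x_e),
\]
where $q(u):=\rho(1+|u|^{(1-\eta)p})+2u^{\langle(1-\eta)p/2\rangle}\cos(\frac\pi\ell\log|u|)$. We have
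\[
q(t)=(1+b^{1-\eta})\big(\rho(b)-\rho(b^{1-\eta})\big)\le-c\eta .
\]
Uniformly in $\eta$, the function $q$ is bounded on $[-1,1]$ and Lipschitz on $[t/2,1]$. So $q(u)\le-c\eta+C|u-t|$ on $[-1,1]$. The Cauchy--Schwarz inequality now gives
\[
\int_E|x_e|^{(1-\eta)p}(y_e/x_e-t)^2\ge c\eta^2\int_E|x_e|^{(1-\eta)p}\ge\frac c2\eta^2\|f\|_p^p .
\]
For $0\le X\le1$ we have $X^{1-\eta}\le3X+3\exp(-1/\eta)$, as one sees by comparing $X$ with $\exp(-1/\eta)$. Taking $X=|x_e|^p$, we get
\[
\cT(f)+2\exp(-1/\eta)\ge c\eta^2\|f\|_p^p .
\]
Choose $1/\eta=N\log(1/\mu_{\min})$ with $N\ge3$. As $\mu_{\min}\le\frac12$, for a large enough $N=N(p,b)$ the term $2\exp(-1/\eta)=2\mu_{\min}^N$ is at most half of $c\eta^2\mu_{\min}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Propositions \ref{pro:second} and \ref{pro:key} and Lemma \ref{lem:rigid}.

For (ii), consider the unsigned double cover of $\Gamma$. Its vertex set is $V\times\{\pm1\}$, and $(i,\zeta)$ is joined to $(j,\sigma_{ij}\zeta)$ with weight $w_{ij}/2$. The lift of $f$ to the odd function $(i,\zeta)\mapsto\zeta f(i)$ preserves norms and energies and intertwines the operators $P$. So \eqref{eq:H} holds for all odd functions on the cover. For an odd function, we can take $\gamma\equiv0$ in Lemma \ref{lem:layers} and $a=0$ in Proposition \ref{pro:key}. The spectral hypothesis is then applied only to $g$, $u_s$, $v$, $\varphi_k$ and $\varphi$, which are all odd. Hence Proposition \ref{pro:key} and Lemma \ref{lem:rigid} hold for the lift of every $f$. Since $\lambda_1^{(p)}(\Gamma)=\min_{\cS_p}\cE_p$ and $\log(2/\mu_{\min})\le2\log(1/\mu_{\min})$, this proves (ii).
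\end{proof}

\section{Ramanujan graphs and random regular graphs}\label{sec:regular}

Throughout this section, $d\ge3$ is fixed and $b=1/(d-1)$. A connected $d$-regular graph is \emph{Ramanujan} if all its adjacency eigenvalues other than $\pm d$ have modulus at most $2\sqrt{d-1}$. Theorems \ref{thm:main} and \ref{thm:allk} give the following.

\begin{cor}
Let $G$ be a $d$-regular Ramanujan graph on $n$ vertices, and let $p>2$. If $G$ is not bipartite, then $\lambda_2^{(p)}(G)\ge\tau_{p,d}+c/\log^2n$, where $c=c(p,d)>0$. If $G$ is bipartite and $d\le257$, then $\lambda_2^{(p)}(G)\ge\tau_{p,d}$.
\end{cor}

Infinite families of both kinds exist in every degree \cite{MSS,HMY}. The next theorem gives upper bounds valid for all regular graphs.

\begin{theorem}\label{thm:upper}
Let $G$ be a $d$-regular graph on $n$ vertices.
\begin{itemize}
\item[(i)] For $p>1$ and $k\le\sqrt n$, we have $\lambda_k^{(p)}(G)\le\tau_{p,d}+C/\log^2n$, where $C=C(p,d)$.
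\item[(ii)] For $1<p<2$, we have $\lambda_2^{(p)}(G)\le\frac12(2\tau_{2,d})^{p/2}+o(1)$ as $n\to\infty$, uniformly in $G$. Moreover, $\frac12(2\tau_{2,d})^{p/2}<\tau_{p,d}$.
\end{itemize}
\end{theorem}

Part (i) adapts the usual radial test functions of the linear case \cite{Nilli}. Part (ii) uses Gaussian waves, as in \cite{CGHV}. That finite graphs fall short of the tree at the endpoint $p=1$ goes back to Alon \cite{Alon97}. Together with Theorem \ref{thm:main}, part (i) determines the $p$-spectral gap of a typical regular graph.

\begin{theorem}\label{thm:random}
Let $d\ge3$ and $p>2$, and let $G$ be a uniformly random $d$-regular graph on $n$ vertices. There are $c,C>0$, depending only on $p$ and $d$, such that with probability tending to one as $n\to\infty$,
\[
\tau_{p,d}+\frac c{\log^2n}\le\lambda_k^{(p)}(G)\le\tau_{p,d}+\frac C{\log^2n}\qquad\text{for all }2\le k\le\sqrt n .
\]
\end{theorem}

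For the proofs we need one computation.

\begin{lemma}\label{lem:tent}
Let $p>1$ and $0<t<1$. For an integer $N\ge1$, let $\chi_j:=(\min\{j,2N-j\})_+$. Then
\[
\sum_j|t^{-1}\chi_{j-1}-\chi_j|^p\le\big((t^{-1}-1)^p+CN^{-2}\big)\sum_j\chi_j^p,
\]
where $C$ depends only on $p$ and $t$.
\end{lemma}
\begin{proof}
With $a:=t^{-1}-1$, the left side is $\sum_{k=0}^{N-1}|ak-1|^p+\sum_{k=1}^N(ak+1)^p$. Since $|ak-1|^p+(ak+1)^p=2a^pk^p+O(k^{p-2})$ for $k\ge1$, it equals $a^p\sum_j\chi_j^p+O(N^{p-1})$. Finally, $\sum_j\chi_j^p\ge N^{p+1}/(p+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
(i) Let $t=b^{1/p}$. On the rooted $d$-regular tree, let $F$ take the value $t^j\chi_j$ at distance $j$ from the root. For $j\ge1$ there are $d(d-1)^{j-1}$ vertices at distance $j$, and equally many edges join them to the previous sphere. By Lemma \ref{lem:tent},
\[
\sum_{\{x,y\}}|F(x)-F(y)|^p\le d\,(\tau_{p,d}+CN^{-2})\sum_xF(x)^p,
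\]
where the first sum is over the edges of the tree. For $o\in V$, take a covering map from the tree onto the component of $o$ that sends the root to $o$. Let $f_o(i)$ be the $\ell^p$ norm of $F$ on the fibre over $i$. The lifts of an edge of $G$ form a perfect matching between the fibres over its ends. So Minkowski's inequality gives
\begin{equation}\label{eq:fo}
\cE_p(f_o)\le(\tau_{p,d}+CN^{-2})\|f_o\|_p^p .
\end{equation}
The function $f_o$ is supported within distance $2N-1$ of $o$. Take $N=\lfloor\log n/(8\log d)\rfloor$, where we may assume that $n$ is large. A ball of radius $4N-1$ has at most $d^{4N}\le\sqrt n$ vertices, so there are at least $\sqrt n$ vertices $o$ at mutual distances at least $4N$. The corresponding functions $f_o$ have disjoint, nonadjacent supports. Hence \eqref{eq:fo} holds on their span, and (i) follows.

(ii) Fix $N$, and construct $F$ and $f_o$ as above for the exponent $2$, scaled so that $\sum_xF(x)^2=1$. The number $f_o(i)^2$ is a sum, over the non-backtracking walks from $o$ to $i$, of weights that depend only on the length. Thus $f_o(i)=f_i(o)$ and $\sum_of_o(i)^2=1$. Let $\zeta_o$, $o\in V$, be independent standard Gaussian variables, and put $X:=\sum_o\zeta_of_o$. Each $X(i)$ is a standard Gaussian, and by \eqref{eq:fo},
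\[
\mathbb E\,\cE_2(X)=\sum_o\cE_2(f_o)\le\tau_{2,d}+CN^{-2}.
\]
Let $M_p:=\mathbb E|\zeta_o|^p$. As $p<2$, Jensen's inequality gives
\[
\mathbb E\,\cE_p(X)=M_p\int_E\big(\mathbb E(X(i)-X(j))^2\big)^{p/2}\le\frac{M_p}2\big(2\tau_{2,d}+2CN^{-2}\big)^{p/2}.
\]
The restrictions of $X$ to sets at distance at least $4N$ are independent. So, for fixed $N$ and $a\in\R$, both $\cE_p(X)$ and $\|X-a\|_p^p$ have variance $O(1/n)$, uniformly in $G$. The function $a\mapsto\|X-a\|_p$ is $1$-Lipschitz and attains its minimum in $|a|\le2\|X\|_p$. Hence $\min_a\|X-a\|_p^p$ converges in probability to $\min_a\mathbb E|\zeta_o-a|^p=M_p$. We apply Proposition \ref{pro:second} to $X$, and let first $n$ and then $N$ tend to infinity. This proves the upper bound. Finally,
\[
\Big(\frac d2(2\tau_{2,d})^{p/2}\Big)^{1/p}=\Big(\frac d2\Big)^{\frac1p-\frac12}\big(\sqrt{d-1}-1\big)\le(d-1)^{\frac1p}-(d-1)^{\frac1p-\frac12}<(d\,\tau_{p,d})^{1/p}.\qedhere
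\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
The upper bound is Theorem \ref{thm:upper} (i). By \cite[Theorem 1.1]{HMY}, with probability tending to one all nontrivial eigenvalues of $P$ have modulus at most $\rho+n^{-1/2}$, where $\rho=2\sqrt{d-1}/d$. Put $\eta:=n^{-1/2}/\rho$, and let $G'$ have the weights $w'_{ij}:=(1-\eta)w_{ij}+\eta\mu_i\mu_j$. It has the same measure $\mu$ as $G$, and its nontrivial eigenvalues have modulus at most $(1-\eta)(1+\eta)\rho\le\rho$. Its $p$-energy is at most $\cE_p(f)+2^{p-1}\eta\|f\|_p^p$. By Theorem \ref{thm:main},
\[
\lambda_2^{(p)}(G)\ge\lambda_2^{(p)}(G')-2^{p-1}\eta\ge\tau_{p,d}+\frac c{\log^2n}-O(n^{-1/2}).\qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that Theorem \ref{thm:main} (i) is sharp for every $b$, including the order of the second term.

\begin{example}
Let $p>2$ and $0<b<1$. Consider the path on $\{0,\ldots,R\}$, where $R=4N$, with weights proportional to
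\[
w_{00}=b^{-1},\qquad w_{j,j+1}=b^j\quad(0\le j<R),\qquad w_{RR}=b^R .
\]
Its nontrivial eigenvalues lie in $[-\rho(b),\rho(b)]$, and $\lambda_2^{(p)}\le\tau_p(b)+C/\log^2(1/\mu_{\min})$.
\end{example}
\begin{proof}
The measure $\mu_j$ is proportional to $b^{j-1}(1+b)$. So $P$ is similar to the symmetric tridiagonal matrix with off-diagonal entries $\rho(b)/2$ and diagonal $(\frac1{1+b},0,\ldots,0,\frac b{1+b})$. The diagonal is nonnegative, so all eigenvalues are at least $-\rho(b)$. After deleting the first row and column, all row sums are at most $\rho(b)$. By interlacing, only the trivial eigenvalue exceeds $\rho(b)$.

The functions $t^{-j}\chi_j$ and $t^{-j}\chi_{j-2N}$, with $t=b^{1/p}$, have disjoint, nonadjacent supports. By Lemma \ref{lem:tent} and the symmetry of $\chi$, their Rayleigh quotients are at most $\frac b{1+b}(t^{-1}-1)^p+CN^{-2}=\tau_p(b)+CN^{-2}$. Finally, $\log(1/\mu_{\min})\le CN$.
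\end{proof}

The second example shows that the negative eigenvalues matter.

\begin{example}\label{ex:bipartite}
The complete bipartite graph $K_{100,100}$ has $\lambda_2^{(2)}=1$ and $\lambda_2^{(4)}<0.81$.
\end{example}
\begin{proof}
The nontrivial eigenvalues of $P$ are $0$ and $-1$. On one side, let $f$ equal $1$ at one vertex and $-0.1$ at the others. On the other side, take the negatives of these values. The distribution of $f$ is symmetric, so Proposition \ref{pro:second} gives
\[
\lambda_2^{(4)}\le\frac{2^4+2\cdot99\cdot0.9^4+99^2\cdot0.2^4}{200\,(1+99\cdot0.1^4)}<0.81 .\qedhere
\]
\end{proof}

Since $\tau_4(b)\to1$ as $b\to0$, the hypothesis of Theorem \ref{thm:main} cannot be replaced by a one-sided bound, and Theorem \ref{thm:allk} needs some lower bound on $b$.

\section{Conclusion and Outlook}\label{sec:outlook}

We have seen that the regular tree governs the largest possible $p$-spectral gap exactly when $p\ge2$, and that in this range Ramanujan graphs and random graphs are extremal. For $p<2$, Theorem \ref{thm:upper} shows that functions spread over the whole graph have smaller Rayleigh quotient than any function on the tree. This leaves the following question, whose endpoint $p=1$ concerns the Cheeger constant of a random regular graph.

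\begin{Question}
For $1<p<2$, does $\lambda_2^{(p)}$ of a random $d$-regular graph converge in probability, and to what limit?
\end{Question}

For small $b$, our argument relies on the layers $u_s$ being monotone functions of $f$. This property is lost if they are made orthogonal to nonconstant eigenfunctions as well.

\begin{Question}
Let $p>2$ and $b<1/256$. If a signed graph satisfies $\lambda_k^{(2)}\ge1-\rho(b)$ and $\lambda_n^{(2)}\le1+\rho(b)$, must $\lambda_k^{(p)}\ge\tau_p(b)$?
\end{Question}

\end{document}
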